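\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\less}{<_{\mathrm{alt}}}
\newcommand{\B}{\overline{B}}
\newcommand{\N}{\overline{N}}
\newcommand{\Tb}{T_{-\beta}}
\newcommand{\Wb}{\mathcal{W}_{-\beta}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Al}{Allow}
\DeclareMathOperator{\asc}{asc}

\title{Patterns of negative beta-shifts via an invariant cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $-\beta$-transformation sends $t\in(0,1]$ to $1-\{\beta t\}$. Elizalde and Moore, and independently Charlier and Steiner, showed that the threshold for $\beta$ above which a given permutation appears in an orbit of this map is the largest root of an explicit polynomial. Their proofs rest on the theory of expansions in negative bases. We give a short proof that needs none of this theory. An orbit with the given pattern is moved until its last point meets an earlier one, and the resulting configuration is computed by a geometric series whose terms lie in a cone. The formula for integer bases follows as well.
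\end{abstract}

\maketitle

\section{Introduction}

Much of the complexity of an interval map can be read from the order in which the points of its orbits appear on the line. Let $f$ map a linearly ordered set to itself. A point $t$ \emph{induces} the permutation $\pi\in\mathcal S_n$ if $t,f(t),\dots,f^{n-1}(t)$ are distinct and ordered as $\pi_1,\dots,\pi_n$. We write $\Al(f)$ for the set of permutations induced by some point, the \emph{allowed patterns} of $f$. For a piecewise monotone map, their growth rate determines the topological entropy~\cite{BKP}.

Allowed patterns have been described for shifts by Amig\'o, Elizalde and Kennel~\cite{AEK} and Elizalde~\cite{E1}, for $\beta$-shifts by Elizalde~\cite{E2}, and for signed shifts by Archer~\cite{Ar} and Elizalde and Moore~\cite{EM2}. Our subject is the \emph{$-\beta$-transformation}
$$\Tb:(0,1]\to(0,1],\qquad t\mapsto\lfloor\beta t\rfloor+1-\beta t,$$
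where $\beta>1$, together with the numbers
$$\B(\pi)=\inf\{\beta>1:\pi\in\Al(\Tb)\},\qquad \N(\pi)=\min\{N\in\mathbb Z_{\ge2}:\pi\in\Al(T_{-N})\}.$$
The main theorem of Elizalde and Moore \cite[Theorem 5.1]{EM} expresses $\B(\pi)$ as the largest root of a polynomial built from $\pi$, and its statement involves their formula for $\N(\pi)$. Charlier and Steiner~\cite{CS} found these results independently, in the sharper form that $\pi\in\Al(\Tb)$ if and only if $\beta>\B(\pi)$.

Both proofs construct infinite words that induce $\pi$ and then decide in which bases these words are expansions. This step relies on the admissibility criterion of Ito and Sadahiro~\cite{IS} and on theorems of Steiner~\cite{St} about expansions of $1$. The latter require a long induction and the analysis of bases close to $1$ by Liao and Steiner~\cite{LS}.

Here we prove the theorem, in its sharper form, by looking only at the first $n$ points of an orbit. Once their digits are fixed, these points have one degree of freedom, which we use to lower the highest point until the last point meets a neighbor. The limiting configuration is proportional to $\sum_k\beta^{-k}A^kc$, where $A$ is a linear map preserving the cone of vectors ordered as $\pi$. Thus $\pi$ occurs with the given digits when a power series with nonnegative coefficients converges, and the threshold is a pole of a rational function. Monotonicity in $\beta$ is then automatic, and small bases need no special treatment.

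The combinatorial notions that we use come from \cite{Ar,EM,CS}, and we prove the facts about them that we need. The series is modeled on the classical construction of maps of constant slope by Parry~\cite{Pa} and by Milnor and Thurston~\cite{MT}: in suitable coordinates, $A$ is a Markov transition matrix.

Section~\ref{sec:prefix} describes the possible digits. Section~\ref{sec:chains} studies the limiting configuration, and Section~\ref{sec:orbits} relates it to orbits. In Section~\ref{sec:B} we obtain the formulas for $\B(\pi)$ and $\N(\pi)$. These four sections use no outside results. The two numbers are also defined in \cite{EM} through shifts on words, and Section~\ref{sec:words} checks that the definitions agree.

From now on we fix $\pi\in\mathcal S_n$ with $n\ge2$, and we set $\pi_0=0$.

\section{Prefixes}\label{sec:prefix}

The letters of our words are nonnegative integers. We write $w_{[i,j]}=w_i\dots w_j$, and $d^\infty$ for the infinite repetition of a finite word $d$. For words of equal length, finite or infinite, $v\less w$ means that $(-1)^i(v_i-w_i)>0$ at the first position $i$ where they differ.

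The \emph{digit} of $t\in(0,1]$ is $\lfloor\beta t\rfloor$, and the \emph{expansion} of $t$ is the word formed by the digits of $t,\Tb(t),\Tb^2(t),\dots$. If two points have the same digit, then $\Tb$ multiplies their difference by $-\beta$. Hence distinct points have distinct expansions, and the order of the points agrees with the order $\less$ of their expansions.

Define indices $\ell,x,y$ by
$$\pi_\ell=n,\qquad\pi_x=\pi_n+1,\qquad\pi_y=\pi_n-1.$$
Thus $y=0$ if $\pi_n=1$, and $x$ is undefined if $\pi_n=n$.

\begin{defn}
A \emph{prefix} is a word $\zeta=z_1\dots z_{n-1}$ such that, for $1\le i,j<n$,
\begin{equation}\label{eq:prefix}
\pi_i<\pi_j\quad\Longrightarrow\quad z_i<z_j,\ \text{ or }\ z_i=z_j\text{ and }\pi_{i+1}>\pi_{j+1}.
\end{equation}
It is \emph{invalid} if $1<\pi_n<n$ and the words $p=z_{[x,n-1]}$ and $q=z_{[y,n-1]}$ satisfy $p=q^2$ or $q=p^2$. All other prefixes are \emph{valid}.
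\end{defn}

We will often use \eqref{eq:prefix} in the following form: if $z_i=z_j$ and $i\ne j$, then $\pi_i-\pi_j$ and $\pi_{i+1}-\pi_{j+1}$ have opposite signs.

List $1,\dots,n-1$ as $i_1,\dots,i_{n-1}$ so that $\pi_{i_1}<\dots<\pi_{i_{n-1}}$, and consider the cone
$$C=\{u\in\R^{n-1}:0\le u_{i_1}\le u_{i_2}\le\dots\le u_{i_{n-1}}\}.$$
Let $\hat\pi$ be the sequence $\pi_{i_1+1}\,\pi_{i_2+1}\dots\pi_{i_{n-1}+1}$, which is the marked cycle of \cite{EM} with its mark deleted, and let $\asc(\hat\pi)$ be its number of ascents. Condition \eqref{eq:prefix} says that $z_{i_1},\dots,z_{i_{n-1}}$ increases weakly, and strictly at the ascents of $\hat\pi$. Let $\zeta^0$ be the prefix for which this sequence starts at $0$, grows by $1$ at each ascent, and is otherwise constant. Then the prefixes are the integer vectors $\zeta^0+e$ with $e\in C$, and the largest letter of $\zeta^0+e$ is $\asc(\hat\pi)+\max_j e_j$.

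\begin{defn}
The permutation $\pi$ is \emph{collapsed} if $\zeta^0$ is invalid, \emph{cornered} if $n\ge3$ and $\pi_{n-2}\pi_{n-1}\pi_n$ equals $(n{-}1)1n$ or $2n1$, and \emph{regular} otherwise. Let $M=\asc(\hat\pi)+1$ if $\pi$ is collapsed, and $M=\asc(\hat\pi)$ if it is not. A prefix is \emph{reduced} if it is valid and its letters are at most $M$.
\end{defn}

A cornered permutation has $\pi_n\in\{1,n\}$, so it is not collapsed.

\begin{lem}\label{lem:reduced}
If $\pi$ is not collapsed, then $\zeta^0$ is the only reduced prefix. If $\pi$ is collapsed, there are $h=\min\{|p|,|q|\}$ reduced prefixes. In both cases their largest letter is $M$, and for every valid prefix $\zeta$ there is a reduced prefix $\zeta'$ with $\zeta-\zeta'\in C$.
\end{lem}

\begin{proof}
Everything is clear if $\pi$ is not collapsed. If it is, then $\{x,y\}=\{n-2h,n-h\}$, and $\zeta^0+e$ is valid exactly when $e_i\ne e_{i+h}$ for some $i$ with $n-2h\le i<n-h$. The reduced prefixes are those where, in addition, $e$ has entries in $\{0,1\}$. Given a valid prefix $\zeta^0+e$ and such an $i$, let $e'_j=1$ if $e_j\ge\max\{e_i,e_{i+h}\}$ and $e'_j=0$ otherwise. Then $e'$ and $e-e'$ are in $C$, and $\zeta^0+e'$ is reduced.

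To get the count, it suffices to show that each of the $h$ pairs $\{i,i+h\}$ is adjacent in the list $i_1,\dots,i_{n-1}$. If not, take $i$ maximal such that some $\pi_j$ with $j<n$ lies strictly between $\pi_i$ and $\pi_{i+h}$. By \eqref{eq:prefix} for $\zeta^0$, the value $\pi_{j+1}$ lies strictly between $\pi_{i+1}$ and $\pi_{i+1+h}$. As $\pi_{n-h}=\pi_n\pm1$, we have $i+1<n-h$, so $j+1=n$ by maximality. But then $\pi_{n-2h}=\pi_n\mp1$ also lies strictly between these two values, contradicting maximality.
\end{proof}

\begin{example}\label{ex:collapsed}
The permutation $\pi=3651742$, taken from \cite{EM}, has $\hat\pi=762154$ and $\zeta^0=010010$. Here $x=1$ and $y=4$, so $\pi$ is collapsed, with $M=2$ and $h=3$. Separating the pairs $\{1,4\}$, $\{2,5\}$ and $\{3,6\}$ gives the reduced prefixes $121021$, $010020$ and $021020$.
\end{example}

The next lemma is known (see \cite{CS}, and compare \cite{Ar}). We give a short proof.

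\begin{lem}\label{lem:powers}
Let $\zeta$ be a prefix and $1<\pi_n<n$. If $p$ and $q$ are powers of the same word $d$, then $\zeta$ is invalid.
\end{lem}

\begin{proof}
Let $d^s$ be the longer of $p$ and $q$, so that $s\ge2$, and put $v_j=\pi_{n-j|d|}$ for $0\le j\le s$. Both $v_0+1$ and $v_0-1$ occur among the $v_j$. Applying \eqref{eq:prefix} $|d|$ times shows that the map $v_{j+1}\mapsto v_j$ is monotone. Therefore the median of the triple $(v_j,v_{j+1},v_{j+2})$ is in the same position for all $j$.

If it is in the second position, the sequence $(v_j)$ is monotone. If it is in the third, each term lies between the preceding two. In both cases $v_0$ is the largest or the smallest term, which is impossible. So the median is in the first position. Then the intervals with endpoints $v_j,v_{j+1}$ increase with $j$, and $v_{j+2}$ lies outside the $j$th one. Hence $v_0$ is the only term strictly between $v_1$ and $v_2$. This forces $\{v_1,v_2\}=\{v_0-1,v_0+1\}$, that is, $\{p,q\}=\{d,d^2\}$.
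\end{proof}

\section{Closed chains}\label{sec:chains}

Let $\sigma=(-1)^{n-\ell}$, and define the index $r$ by $\pi_r=\pi_n-\sigma$. In other words, $r=x$ if $n-\ell$ is odd, and $r=y$ if $n-\ell$ is even. To a prefix $\zeta$ we attach the infinite word
\begin{equation}\label{eq:a}
a(\zeta)=\begin{cases}
z_{[\ell,n-1]}(z_{[x,n-1]})^\infty&\text{if $n-\ell$ is odd,}\\
z_{[\ell,n-1]}(z_{[y,n-1]})^\infty&\text{if $n-\ell$ is even and $\pi_n\ne1$,}\\
(z_{[\ell,n-1]}0)^\infty&\text{if $n-\ell$ is even and $\pi_n=1$.}
\end{cases}
\end{equation}
The last line is the case $r=0$. For an infinite word $w$ with bounded letters, let
$$f_w(\beta)=-\sum_{j\ge1}\frac{w_j+1}{(-\beta)^j}.$$
If $w=w_{[1,k]}(w_{[k+1,k+m]})^\infty$ with $k\ge0$ and $m\ge1$ minimal, let
$$P_w(\beta)=\big((-\beta)^m-1\big)\Big((-\beta)^k+\sum_{i=1}^k(w_i+1)(-\beta)^{k-i}\Big)+\sum_{j=1}^m(w_{k+j}+1)(-\beta)^{m-j}.$$
This is the polynomial used in \cite{EM}. For $\beta>1$ it equals $(-\beta)^k((-\beta)^m-1)(1-f_w(\beta))$, so it vanishes exactly when $f_w(\beta)=1$. Let $b(\zeta)$ be the largest real root of $P_{a(\zeta)}$ if there is a root greater than $1$, and let $b(\zeta)=1$ otherwise.

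\begin{defn}
A \emph{chain} for $\zeta$ in base $\beta>1$ is a real sequence $u_1,\dots,u_n$ with
$$\beta u_i+u_{i+1}=z_i+1\qquad(1\le i<n).$$
We always set $u_0=0$. The chain is \emph{closed} if $u_n=u_r$.
\end{defn}

\begin{lem}\label{lem:closed}
A prefix $\zeta$ has a unique closed chain $\xi=\xi(\beta)$ in each base $\beta>1$. Its entries are rational functions of $\beta$ without poles in $(1,\infty)$, and $\xi_\ell(\beta)=1$ if and only if $P_{a(\zeta)}(\beta)=0$.
\end{lem}

\begin{proof}
Any two chains differ by a multiple of $((-\beta)^{i-n})_{1\le i\le n}$. Since $(-\beta)^{r-n}\ne1$, at most one is closed. Every word $w$ that starts with $\zeta$ gives a chain $u_i=f_{w_{[i,\infty)}}(\beta)$, whose entries are rational in $\beta$ when $w$ is eventually periodic. Write $a=a(\zeta)$.

If $r\ge1$, take $w=\zeta(z_{[r,n-1]})^\infty$. This chain is closed, and $\xi_\ell=f_a(\beta)$. If $r=0$, take $w=\zeta0a$, so that $u_\ell=f_a(\beta)$ and $u_n=(1-f_a(\beta))/\beta$. The closed chain is $\xi_i=u_i-(-\beta)^{i-n}u_n$, and $1-\xi_\ell=(1+\beta^{\ell-n-1})(1-f_a(\beta))$ because $n-\ell$ is even.
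\end{proof}

We extend every vector $u\in\R^{n-1}$ by setting $u_0=0$ and $u_n=u_r$, and in this way we regard $\xi$ as an element of $\R^{n-1}$. Since $\pi_r$ and $\pi_n$ are consecutive, $u\in C$ means that $u_0,\dots,u_n$ are weakly ordered as $\pi_0,\dots,\pi_n$. In particular, $0\le u_i\le u_\ell$ for all $i$. We say that $\zeta$ \emph{fits} the base $\beta$ if $\xi(\beta)\in C$ and $\xi_\ell(\beta)<1$. The following proposition is the main step of the proof.

\begin{prop}\label{prop:cone}
A prefix $\zeta$ fits a base $\beta>1$ if and only if $\beta>b(\zeta)$. Moreover, if $\zeta'$ is a prefix with $\zeta-\zeta'\in C$, then $b(\zeta')\le b(\zeta)$.
\end{prop}

\begin{proof}
Define $c\in C$ and a linear map $A$ of $\R^{n-1}$ by
$$c_i=z_i+1,\qquad(Au)_i=(z_i+1)u_\ell-u_{i+1}\qquad(1\le i<n).$$
We claim that $AC\subseteq C$. For $u\in C$ we have $0\le z_iu_\ell\le(Au)_i\le(z_i+1)u_\ell$. So if $\pi_i<\pi_j$ and $z_i<z_j$, then $(Au)_i\le(Au)_j$. If $\pi_i<\pi_j$ and $z_i=z_j$, then $u_{i+1}\ge u_{j+1}$ by \eqref{eq:prefix}, and the same inequality follows. This proves the claim.

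The closed chain is the unique solution of $\beta\xi=A\xi+(1-\xi_\ell)c$. Consider the series
$$S=\sum_{k\ge0}\beta^{-k-1}A^kc.$$
Its terms are in $C$, so it converges if and only if its $\ell$th coordinate does. If it converges, then $S\in C$ and $\beta S=AS+c$, whence $\xi=S/(1+S_\ell)$. In this case $\zeta$ fits $\beta$, and
\begin{equation}\label{eq:sum}
1+S_\ell=\frac1{1-\xi_\ell}.
\end{equation}

Conversely, suppose that $\zeta$ fits $\beta$. Let $\zeta'$ be a prefix with $\zeta-\zeta'\in C$, possibly $\zeta$ itself, and define $A',c',S'$ from $\zeta'$. Then
$$\beta\xi=A'\xi+(1-\xi_\ell)c'+(\zeta-\zeta').$$
Substituting this equation into itself repeatedly and discarding terms that lie in $C$, we see that the partial sums of $S'$ are bounded coordinatewise by $\xi/(1-\xi_\ell)$. Hence $S'$ converges. We conclude that $\zeta$ fits $\beta$ if and only if $S$ converges, and that $\zeta'$ fits every base that $\zeta$ fits.

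It remains to see when $S$ converges. The power series $F(t)=1+\sum_{k\ge0}(A^kc)_\ell\,t^{k+1}$ has nonnegative coefficients and a positive radius of convergence $\rho$. By \eqref{eq:sum}, it is the Taylor series of the rational function $1/(1-\xi_\ell(1/t))$. We now use Pringsheim's argument. If $\rho$ is finite, there is a pole $t_0$ with $|t_0|=\rho$, and $|F(\theta t_0)|\le F(\theta\rho)$ for $0<\theta<1$. Letting $\theta\to1$ shows that $\rho$ is itself a pole and that the series diverges there. So the series converges at $1/\beta$ if and only if there is no pole in $(0,1/\beta]$. By Lemma~\ref{lem:closed}, this means that $\beta>b(\zeta)$.
\end{proof}

\begin{example}
For $\pi=312$ and $\zeta=10$ we have $\ell=1$, $r=2$, $c=(2,1)$ and $Au=(2u_1-u_2,\,u_1-u_2)$. Then $F(t)=1+2t+3t^2+5t^3+\cdots=(1+t)/(1-t-t^2)$. Accordingly, $a(\zeta)=1\,0^\infty$ and $P_{a(\zeta)}(\beta)=\beta^2-\beta-1$.
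\end{example}

\section{Building orbits}\label{sec:orbits}

Two observations let us pass between closed chains and orbits. First, let $u$ be a chain with entries in $[0,1)$. For $1\le i<n$ we have $z_i<\beta u_i\le z_i+1$, so $u_i$ is positive and determines both $z_i$ and $u_{i+1}$. Consequently, for $1\le i<j\le n$,
\begin{equation}\label{eq:ties}
u_i=u_j\quad\Longrightarrow\quad z_{[i,i+n-j-1]}=z_{[j,n-1]}\ \text{ and }\ u_{i+n-j}=u_n.
\end{equation}
If the entries are in $(0,1)$, then $u_i$ has digit $z_i$ and $u_{i+1}=\Tb(u_i)$.

Second, for any chain $u$ and real $s$, let $u^s$ be the chain with entries $u^s_i=u_i+s(-\beta)^{i-\ell}$ for $1\le i\le n$. Then $u^s_\ell=u_\ell+s$. The last entry moves faster than all the others, so
\begin{equation}\label{eq:fast}
\sigma(u^s_n-u^s_k)\ \text{ is a strictly increasing function of $s$, for each }0\le k<n.
\end{equation}

\begin{prop}\label{prop:orbits}
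Let $\beta>1$. A word $\zeta$ of length $n-1$ begins the expansion of a point that induces $\pi$ under $\Tb$ if and only if it is a valid prefix that fits $\beta$. In that case, there is an interval of such points.
\end{prop}

\begin{proof}
Let $u_1,\dots,u_n$ be the start of an orbit that is ordered as $\pi$ and has digits $z_1,\dots,z_{n-1}$. It is a chain for $\zeta$. Condition \eqref{eq:prefix} holds because the digit is a weakly increasing function and $\Tb$ reverses the order of points with the same digit. If $\zeta$ were invalid, then for some $h$ we would have $\{x,y\}=\{n-2h,n-h\}$ and $u_n-u_{n-h}=(-\beta)^h(u_{n-h}-u_{n-2h})$. This is impossible, as $u_n$ lies between $u_x$ and $u_y$.

Now decrease $s$ from $0$ until two of $u^s_0,\dots,u^s_n$ first coincide. This must happen, since $u^s_\ell$ eventually reaches $0$. At that moment the entries are weakly ordered as $\pi_0,\dots,\pi_n$ and lie in $[0,1)$. By the first observation, $u^s_n=u^s_k$ for some $0\le k<n$. By \eqref{eq:fast}, $\sigma(u_n-u_k)>0$, so $\pi_k$ is on the same side of $\pi_n$ as $\pi_r$. Then $u^s_r$ lies weakly between $u^s_k$ and $u^s_n$, and hence equals $u^s_n$. Thus $u^s$ is the closed chain, and $\zeta$ fits $\beta$.

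For the converse, let $\zeta$ be a valid prefix that fits $\beta$, and let $u=\xi^s$ with $s>0$ small. We show that $u_0,\dots,u_n$ are strictly ordered as $\pi_0,\dots,\pi_n$. Only the pairs of indices that are tied in $\xi$ need checking.

Suppose first that $\xi_k=\xi_n$ with $0\le k<n$. By \eqref{eq:fast}, $\sigma(u_n-u_k)>0$, so we need $\sigma(\pi_n-\pi_k)>0$. If this fails, then $\pi_k$ and $\pi_r$ are on opposite sides of $\pi_n$, which gives $\xi_y=\xi_n=\xi_x$. Since $\xi_x>0$, we have $y\ge1$. Each entry of $\xi$ determines the next letter and the next entry, so from the index $\min\{x,y\}$ onwards, the chain returns to the value $\xi_n$ at regular intervals and reads the same word between returns. Hence $p$ and $q$ are powers of one word, and Lemma~\ref{lem:powers} contradicts the validity of $\zeta$.

Any other tie is of the form $\xi_i=\xi_j$ with $1\le i<j<n$. By \eqref{eq:ties}, advancing both indices $n-j$ times takes us through equal letters to a tie of the first kind. Each step reverses the sign of $u_i-u_j$, and by \eqref{eq:prefix} it also reverses the sign of $\pi_i-\pi_j$. The signs agree at the end, so they agree at the start.

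Finally, $u_\ell<1$ for small $s$. So $u_1,\dots,u_n$ lie in $(0,1)$ and form the start of an orbit with the required digits and order. Varying $s$ gives an interval of points $u_1$.
\end{proof}

\section{Computation of $\B(\pi)$}\label{sec:B}

We are ready to prove the main theorem.

\begin{thm}[\cite{EM,CS}]\label{thm:main}
Let $\zeta=\zeta^0$ if $\pi$ is not collapsed. If $\pi$ is collapsed, let $\zeta$ be a reduced prefix for which the word $a(\zeta)$ of \eqref{eq:a} is smallest with respect to $\less$. Then, for every $\beta>1$,
$$\pi\in\Al(\Tb)\quad\Longleftrightarrow\quad\beta>b(\zeta).$$
In particular, $\B(\pi)$ is the largest real root of $P_{a(\zeta)}$, or $1$ if no root exceeds $1$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:cone} and~\ref{prop:orbits}, $\pi\in\Al(\Tb)$ if and only if $\beta>b(\zeta')$ for some valid prefix $\zeta'$. By Lemma~\ref{lem:reduced} and the last part of Proposition~\ref{prop:cone}, we may take $\zeta'$ to be reduced. This completes the proof unless $\pi$ is collapsed.

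In the collapsed case we have $r\ge1$. Suppose that $b(\zeta')<b(\zeta)$ for some reduced $\zeta'$, and let $\xi',\xi$ be the two closed chains. In base $b(\zeta)$ we have $\xi'_\ell<1=\xi_\ell$, so $\xi'_\ell<\xi_\ell$ in some base $\beta>b(\zeta)$. Both prefixes fit this base, and both chains lie in $(0,1)$ because $r\ge1$. Hence the expansions of $\xi'_\ell$ and $\xi_\ell$ are $a(\zeta')$ and $a(\zeta)$. It follows that $a(\zeta')\less a(\zeta)$, contrary to the choice of $\zeta$.
\end{proof}

\begin{example}
In Example~\ref{ex:collapsed}, $\ell=5$ and $r=4$. The three reduced prefixes give the words $(210)^\infty$, $(200)^\infty$ and $(200)^\infty$. The first is the smallest, and its polynomial is $-\beta(\beta-1)(\beta-2)$. So $3651742$ is an allowed pattern of $\Tb$ exactly when $\beta>2$.
\end{example}

For $n=2$ the theorem gives $\B(\pi)=1$. For larger $n$, it yields the formula for integer bases and the value of $\B(\pi)$ for cornered permutations.

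\begin{thm}[\cite{EM}]\label{thm:integer}
Let $n\ge3$. Then $\N(\pi)=1+\asc(\hat\pi)$ if $\pi$ is regular, and $\N(\pi)=2+\asc(\hat\pi)$ if $\pi$ is cornered or collapsed. If $\pi$ is cornered, then $\B(\pi)=\N(\pi)-1$.
\end{thm}

\begin{proof}
Take $\zeta$ as in Theorem~\ref{thm:main}, and let $a=a(\zeta)$. That theorem gives $\N(\pi)=\lfloor\B(\pi)\rfloor+1$. If $\zeta$ fits $\beta$, then $z_i<\beta\xi_i<\beta$ for all $i<n$, so $\B(\pi)\ge M$. On the other hand, comparing the series term by term,
$$f_a(\beta)\le f_{(M0)^\infty}(\beta)=\frac{(M+1)\beta-1}{\beta^2-1},$$
with equality only if $a=(M0)^\infty$. Hence $\B(\pi)\le M+1$, with equality if and only if $a=(M0)^\infty$. (When $M=0$, both of these equalities hold.) It remains to prove that $a=(M0)^\infty$ if and only if $\pi$ is cornered.

If $\pi$ is cornered, then $r=n-2$. Either $\ell=n$ and $z_{n-2}z_{n-1}=M0$, or $\ell=n-1$ and $z_{n-2}z_{n-1}=0M$. In both cases $a=(M0)^\infty$.

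Conversely, let $a=(M0)^\infty$. If $M=0$, then $\pi_n\in\{1,n\}$ by Lemma~\ref{lem:powers}, and the map $\pi_i\mapsto\pi_{i+1}$ is decreasing by \eqref{eq:prefix}. So $\pi$ ends in $2n1$ or $(n{-}1)1n$.

If $M\ge1$, then $a$ has no odd period, so $r\ge1$ and $n-r$ is even. For $\min\{\ell,r\}\le i<n$, the letter $z_i$ is $M$ if $i-\ell$ is even and $0$ otherwise. By \eqref{eq:prefix}, the integers
$$\delta_i=(-1)^{i-\ell}(\pi_{i+2}-\pi_i),\qquad\min\{\ell,r\}\le i\le n-2,$$
all have the same sign. Since $\delta_r+\delta_{r+2}+\dots+\delta_{n-2}=\sigma(\pi_n-\pi_r)=1$, they are positive and $r=n-2$. Also $\ell\ge n-1$, as otherwise $\delta_\ell<0$. Now $z_{\ell-1}=0$ and $\pi_\ell=n$, so \eqref{eq:prefix} shows that $\pi_{\ell-1}$ is the smallest of $\pi_1,\dots,\pi_{n-1}$. Together with $\pi_{n-2}=\pi_n-\sigma$, this gives the ending $(n{-}1)1n$ if $\ell=n$, and the ending $2n1$ if $\ell=n-1$.
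\end{proof}

Let us compare these statements with \cite[Theorem 5.1]{EM}. When $\pi$ is not cornered, a $-N$-segmentation in the sense of \cite{EM} cuts $\hat\pi$ into $N$ decreasing, possibly empty, blocks numbered from $0$. Its word has as $z_i$ the number of the block containing $\pi_{i+1}$. These words are exactly our prefixes with letters less than $N$. For $N=\N(\pi)=M+1$, the valid ones are the reduced prefixes. So Theorem~\ref{thm:main} gives the three regular cases and the two collapsed cases of that theorem, with the same polynomials, and Theorem~\ref{thm:integer} gives the cornered case.

\section{Shifts on words}\label{sec:words}

In \cite{EM}, the numbers $\N(\pi)$ and $\B(\pi)$ are also defined using the shift $w_1w_2\ldots\mapsto w_2w_3\ldots$ on certain sets of words ordered by $\less$. For completeness, we show that this gives the same numbers. Nothing above depends on this section.

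For $\N(\pi)$, the set consists of all words on $\{0,\dots,N-1\}$. If such a word induces $\pi$, then so does any word that agrees with it on a long enough initial segment. Solving the chain equations backwards from a point of $(0,1)$ shows that this segment begins an expansion in base $N$. Conversely, if $\pi\in\Al(T_{-N})$, then some irrational point induces $\pi$ by Proposition~\ref{prop:orbits}, and its digits are less than $N$.

For $\B(\pi)$, the set is
$$\Wb=\{w\in\{0,\dots,\lfloor\beta\rfloor\}^\infty:0\le f_{w_{[i,\infty)}}(\beta)\le1\text{ for all }i\ge1\}.$$
It contains every expansion in base $\beta$. By the next proposition, the allowed patterns of the shift on $\Wb$ therefore lie between $\Al(\Tb)$ and $\Al(T_{-\gamma})$ for every $\gamma>\beta$, and so the infimum is unchanged. Elizalde and Moore deduce the proposition from Steiner's theorems. We use a count of words in the manner of \cite{Pa,MT}, and we quote only the standard fact that $\Tb$ has entropy $\log\beta$: if $E_k$ is the number of words of length $k$ that begin an expansion in base $\beta$, then $E_k^{1/k}\to\beta$. An elementary proof is in \cite[Lemma 1]{St}.

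\begin{prop}
If $1<\beta<\gamma$, then every $w\in\Wb$ is the expansion of a point under $T_{-\gamma}$.
\end{prop}

\begin{proof}
Let $\mathcal L_k$ be the set of words $v$ of length $k$ that have a chain in $[0,1]$, meaning $t_1,\dots,t_{k+1}\in[0,1]$ with $\beta t_j+t_{j+1}=v_j+1$ for all $j\le k$. Put $L_k=|\mathcal L_k|$. We first show that $L=\sum_{k\ge0}L_k\gamma^{-k}$ is finite.

In such a chain, $0$ is followed by $1$, and $t>0$ is followed by $\Tb(t)$, or possibly by $0$ when $\Tb(t)=1$. So there is only one chain with $k$ steps starting at $0$ if the point $1$ is not periodic, and there are at most $2^{k/m}$ if it has least period $m$. In the latter case, the orbit of $1$ cuts $(0,1]$ into $m$ intervals. Multiplication by $-\beta$ sends their endpoints into this orbit modulo $1$, so $\beta$ times the length of any of them is a sum of such lengths. If $\lambda$ is the least length, one of the $m+1$ distinct numbers $\lambda,\beta\lambda,\dots,\beta^m\lambda$ is thus a sum with at least two terms. Hence $\beta^m\ge2$, and in all cases at most $\beta^k$ chains with $k$ steps start at $0$. Up to its first zero, a chain is an orbit, and its letters are the digits of this orbit, except that the last one is lowered by $1$. Cutting at the first zero, if any, gives $L_k\le E_k+\sum_{j=0}^kE_j\beta^{k-j}$. So $L$ is finite.

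Let $u_i=f_{w_{[i,\infty)}}(\beta)$, which shows that $w_{[i,i+k-1]}\in\mathcal L_k$. Let $H_k(i)$ be the number of words in $\mathcal L_k$ that are smaller than $w_{[i,i+k-1]}$. A word of $\mathcal L_{k+1}$ smaller than $w_{[i,i+k]}$ has the form $jv$ with $v\in\mathcal L_k$, where either $j<w_i$, or $j=w_i$ and $w_{[i+1,i+k]}\less v$. Every such $jv$ does belong to $\mathcal L_{k+1}$. Indeed, a chain $t$ for $v$ can be preceded by $(j+1-t_1)/\beta$, which lies in $[0,u_i]$. In the case $j=w_i$ this uses $t_1\ge u_{i+1}$, which holds because, by induction on the length, the first entries of chains in $[0,1]$ are weakly ordered as their words. Therefore
$$H_{k+1}(i)=(w_i+1)L_k-1-H_k(i+1).$$
Since $H_0(i)=0$, the numbers
$$\eta_i=\frac1L\sum_{k\ge0}\gamma^{-k}\Big(H_k(i)+\frac1{\gamma+1}\Big)$$
satisfy $\gamma\eta_i+\eta_{i+1}=w_i+1$. They lie in $(0,1)$ because $0\le H_k(i)\le L_k-1$. So $w$ is the expansion of $\eta_1$ under $T_{-\gamma}$.
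\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} J.~M. Amig\'o, S. Elizalde and M.~B. Kennel, Forbidden patterns and shift systems, \emph{J. Combin. Theory Ser. A} 115 (2008), 485--504.

\bibitem{Ar} K. Archer, Characterization of the allowed patterns of signed shifts, arXiv:1506.03464.

\bibitem{BKP} C. Bandt, G. Keller and B. Pompe, Entropy of interval maps via permutations, \emph{Nonlinearity} 15 (2002), 1595--1602.

\bibitem{CS} \'E. Charlier and W. Steiner, Permutations and negative beta-shifts, arXiv:1702.00652.

\bibitem{E1} S. Elizalde, The number of permutations realized by a shift, \emph{SIAM J. Discrete Math.} 23 (2009), 765--786.

\bibitem{E2} S. Elizalde, Permutations and $\beta$-shifts, \emph{J. Combin. Theory Ser. A} 118 (2011), 2474--2497.

\bibitem{EM} S. Elizalde and K. Moore, Patterns of negative shifts and beta-shifts, arXiv:1512.04479.

\bibitem{EM2} S. Elizalde and K. Moore, Characterizations and enumerations of patterns of signed shifts, arXiv:1711.05213.

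\bibitem{IS} S. Ito and T. Sadahiro, Beta-expansions with negative bases, \emph{Integers} 9 (2009), A22, 239--259.

\bibitem{LS} L. Liao and W. Steiner, Dynamical properties of the negative beta-transformation, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 1673--1690.

\bibitem{MT} J. Milnor and W. Thurston, On iterated maps of the interval, in \emph{Dynamical Systems}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem{Pa} W. Parry, Symbolic dynamics and transformations of the unit interval, \emph{Trans. Amer. Math. Soc.} 122 (1966), 368--378.

\bibitem{St} W. Steiner, Digital expansions with negative real bases, \emph{Acta Math. Hungar.} 139 (2013), 106--119.

\end{thebibliography}

\end{document}
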